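# A short proof of the sharp multiple testing boundary for sparse sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham, Castillo and Roquain found the asymptotic minimax value of the risk FDR + FNR in the sparse sequence model. We give a self-contained proof of their theorem, about a page long, covering location and scale noise and arbitrary signal strengths. The lower bound has two steps: the decisions of a procedure are rescaled so that their sum never exceeds the sparsity, and then one signal is deleted. No posterior distribution, order statistic or concentration inequality is needed. The argument is non-asymptotic and gives an explicit remainder, uniform in the signal strengths.

*MSC:* 62C20, 62J15. *Keywords:* multiple testing, false discovery rate, sharp minimaxity, change of measure.

## 1 Introduction

### 1.1 Background

A multiple testing procedure can err by making false discoveries or by missing signals. For sparse sequences, Abraham, Castillo and Roquain [1] identified the smallest worst-case sum of the two corresponding error rates, including its limiting constant. Thresholding attains this value. The substance of their theorem is that no other procedure does better, and our main purpose is to give a direct reason for this.

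### 1.2 Sparse sequence model

Let $(f_a)_{a\in\mathbb R}$ be probability densities on $\mathbb R$. We observe independent variables
$$X_i\sim f_{\theta_i},\qquad 1\le i\le n,$$
and test all the hypotheses $\theta_i=0$ at once. The support $S_\theta=\{i:\theta_i\ne0\}$ has $s=s_n\ge1$ elements. Limits are taken as $n/s\to\infty$. The further condition $s\to\infty$ of [1] will not be needed.

### 1.3 Multiple testing risks

A procedure is a measurable map $\varphi:\mathbb R^n\to\{0,1\}^n$, where $\varphi_i(X)=1$ declares a discovery at $i$. The numbers of discoveries, true discoveries and false discoveries are
$$D=\sum_{i=1}^n\varphi_i(X),\qquad S=\sum_{i\in S_\theta}\varphi_i(X),\qquad V=D-S.$$
The false discovery and false negative proportions are
$$\mathrm{FDP}=\frac{V}{D\vee1},\qquad \mathrm{FNP}=1-\frac Ss,$$
and their expectations under $P_\theta$ are the FDR and the FNR. The combined risk and its minimax value over a set $\Theta$ are
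$$\mathfrak R(\theta,\varphi)=\mathrm{FDR}(\theta,\varphi)+\mathrm{FNR}(\theta,\varphi),\qquad \mathfrak R(\Theta)=\inf_\varphi\sup_{\theta\in\Theta}\mathfrak R(\theta,\varphi).$$

### 1.4 Related literature

Lower bounds on $\mathfrak R$ for thresholding procedures appear in [2, 13]. The sharp constant over all procedures is due to [1, Theorems 1 and 4]; we follow the numbering of the arXiv version.

The lower bound in [1] first passes from $\mathfrak R$ to a weighted classification problem and applies Bernstein's inequality to its posterior risk. It then computes the posterior under a prior with one signal per block, estimates the rank of that signal within its block, and tunes two auxiliary sequences. The lecture notes [7, Section 7.5] take the same route in the Gaussian case, and we know of no other proof. Later papers [3, 9] show that further procedures reach the boundary, relying on [1] for the minimax lower bound. For Hamming loss, Butucea, Mammen, Ndaoud and Tsybakov [6] use the uniform prior on supports, as we do, but proceed through its exact Bayes rule.

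The two ingredients of our lower bound have precedents in other fields.

- The ratio $S/(D\vee s)$ is the Braun-Blanquet similarity coefficient [5] of the rejection set and the support.
- Revealing all signals but one, and comparing with the law in which the last one is absent, is the device behind list-decoding converses for random access channels. See Polyanskiy [11] and Kowshik et al. [10], which build on the meta-converse of [12].

Those converses need a fixed bound on the length of the list, which a multiple testing procedure does not have. Our observation is that the ratio $S/(D\vee s)$ supplies such a bound at no cost in risk.

### 1.5 Outline and notation

Section 2 states the Gaussian result and Section 3 the general one. Section 4 collects by-products and Section 5 discusses the argument. Section 6 contains the entire proof of the main theorems, and the Appendix proves the by-products.

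We write $Q_a$ for the law with density $f_a$, $F_a$ for its distribution function, and $\overline F_a=1-F_a$. For the standard normal law the density, distribution function and tail are $\phi,\Phi,\overline\Phi$. The canonical basis of $\mathbb R^n$ is $(e_i)$. "Increasing" is meant in the weak sense.

## 2 Sharp boundary: Gaussian noise

Let $f_a=\phi(\cdot-a)$ and $\tau=\sqrt{2\log(n/s)}$. For $b\in\mathbb R$, put
$$\Theta_b=\{\theta\in\mathbb R^n:\ |S_\theta|=s,\ \ |\theta_i|\ge\tau+b\text{ for all }i\in S_\theta\}.$$

**Theorem 1.** *There is a universal constant $C$ such that, whenever $n/s\ge C$,*
$$\sup_{b\in\mathbb R}\big|\mathfrak R(\Theta_b)-\overline\Phi(b)\big|\le C\,\frac{\log\tau}{\tau}.$$

In particular $\mathfrak R(\Theta_b)=\overline\Phi(b)+o(1)$, both for fixed $b$ and for $b=b_n\to\pm\infty$. This is Theorem 1 of [1].

## 3 Sharp boundary: arbitrary signal strengths and general noise

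### 3.1 Noise assumptions

We split Assumption 1 of [1] into a shape condition and a tail condition.

**Assumption 1 (shape).** The density $f_0$ is positive, and one of the following holds.

- **A (location type).** We have $f_{-a}(-x)=f_a(x)$ for all $a,x$. The tail $\overline F_a(x)$ increases with $a$. For $a>0$, the ratio $f_a/f_0$ is increasing on $\mathbb R$.
- **B (scale type).** Each $f_a$ is even. For $x>0$, the tail $\overline F_a(x)$ increases with $|a|$ over $a\neq0$. For $a\ne0$, the ratio $f_a/f_0$ is increasing on $(0,\infty)$.

**Assumption 2 (tails).** All the $F_a$ are $L$-Lipschitz for some constant $L$. There are positive sequences $a_n^*\to\infty$ and $\delta_n\to0$ with
$$(n/s)\overline F_0(a_n^*-\delta_n)\to\infty,\qquad (n/s)\overline F_0(a_n^*)\to0.$$

For $\boldsymbol a=(a_1,\dots,a_s)\in(0,\infty)^s$, let $\Theta(\boldsymbol a,s)$ consist of the vectors whose support can be enumerated as $i_1,\dots,i_s$ with $|\theta_{i_j}|\ge a_j$ for every $j$.

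The two cases can be treated together. For $t>0$, let $J_t=(-\infty,t]$ in case A and $J_t=[-t,t]$ in case B, and define
$$\lambda(t)=\frac1s\sum_{j=1}^sQ_{a_j}(J_t),\qquad u(t)=\frac{2n\overline F_0(t)}{s},\qquad v(t)=\frac{s}{(n-s+1)\overline F_0(t)}.$$
With $\Lambda_n(\boldsymbol a)=s^{-1}\sum_jF_{a_j}(a_n^*)$, we have $\lambda(a_n^*)=\Lambda_n(\boldsymbol a)$ in case A and $\lambda(a_n^*)=2\Lambda_n(\boldsymbol a)-1$ in case B. Finally, $\varphi^t$ denotes the thresholding rule $\varphi^t_i=\mathbf 1\{|X_i|>t\}$.

### 3.2 Main results in the general setting

The next statement is Theorem 4 of [1].

**Theorem 2.** *Under Assumptions 1 and 2, uniformly in $\boldsymbol a\in(0,\infty)^s$,*
$$\mathfrak R(\Theta(\boldsymbol a,s))=\begin{cases}\Lambda_n(\boldsymbol a)+o(1)&\text{in case A},\\ 2\Lambda_n(\boldsymbol a)-1+o(1)&\text{in case B}.\end{cases}$$
*This value is attained by $\varphi^{a_n^*}$ if $1-\lambda(a_n^*)\ge\sqrt{u(a_n^*)}$, and by $\varphi\equiv0$ otherwise. In particular, $\varphi^{a_n^*}$ attains it whenever $\lambda(a_n^*)$ stays away from $1$.*

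Both theorems follow from a finite-sample bound that uses only the shape condition.

**Theorem 3.** *Under Assumption 1, for all $1\le s\le n$, all $\boldsymbol a\in(0,\infty)^s$ and all $t>0$,*
$$\lambda(t)-v(t)\ \le\ \mathfrak R(\Theta(\boldsymbol a,s))\ \le\ \lambda(t)+\sqrt{u(t)}.$$
*The lower bound remains valid if the loss $\mathrm{FDP}+\mathrm{FNP}$ is replaced by $\mathrm{FDP}\vee\mathrm{FNP}$.*

**Remark 1 (two conventions).** Our statement makes explicit two points that the proof in [1] also uses.

(a) In case B, monotonicity of the tails is written in [1] for $a>0$, but it is applied to coordinates of either sign, and it holds in $|a|$ in the scale examples given there. This reading is necessary. Otherwise one could take $Q_a=\mathcal N(0,1+a)$ for $a\ge0$ and $Q_a=\mathcal N(0,2)$ for $a<0$, and arbitrarily large negative coordinates would be as hard to find as coordinates equal to $1$.

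(b) The switch to $\varphi\equiv0$ for very weak signals cannot be omitted. In the Gaussian model, take $s=\lfloor n^{1/3}\rfloor$ signals equal to $1$. For $\varphi^\tau$ we have $E_\theta S\le2(s^2/n)e^{\tau}\to0$, while $V$ is binomial with mean of order $s/\tau\to\infty$. The risk of $\varphi^\tau$ then tends to $2$.

## 4 Extensions: other risks and adaptation

In this section Assumption 1 is in force, $t>0$ is arbitrary, and suprema are over $\Theta(\boldsymbol a,s)$.

**Proposition 1.** *For every procedure $\varphi$ and every $M>0$,*
$$\sup_\theta\mathrm{FNR}(\theta,\varphi)\ge\lambda(t)-Mv(t)-\sup_\theta P_\theta(D>Ms).$$
*The normalised classification risk satisfies $\sup_\theta E_\theta[V+s-S]/s\ge\lambda(t)-v(t)$.*

Take $t=a_n^*-\delta_n$ under Assumption 2, and consider procedures that make at most $M_ns$ discoveries with probability tending to one, uniformly in $\theta$. For these, the FNR alone reaches the boundary as soon as $M_n=o\big((n/s)\overline F_0(t)\big)$. This recovers the lower bound of [1, Theorem 6], which assumes $M_n^2\le(n/3s)\overline F_0(t)$.

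**Proposition 2.** *The Benjamini–Hochberg (BH) procedure at level $\alpha\in(0,1)$ satisfies*
$$\sup_\theta\mathfrak R(\theta,\varphi^{BH}_\alpha)\le\lambda(t)+\alpha+u(t)/\alpha.$$
*In the Gaussian model with $s<n$ and $b>-\tau$, its maximal risk over $\Theta_b$ is at most $\overline\Phi(b)+\alpha+\{1+\log(1/\alpha)\}/\tau$.*

Thus BH attains the Gaussian boundary when $\alpha\to0$ and $\log(1/\alpha)=o(\tau)$, as found in [1, Theorems 2 and 5].

## 5 Discussion

The lower bound reflects a single two-point test. After rescaling, a procedure has a total weight of at most $s$ to spread over the coordinates. If one signal is deleted, the $n-s+1$ positions where it could have been receive average weight at most $s/(n-s+1)$. The procedure therefore acts on that signal like a test of $f_0$ against $f_{a_j}$ at this level, and its power is limited by the likelihood ratio.

The vector with a deleted signal lies outside the parameter set, so the risk of the procedure says nothing about it. This is why the rescaling matters: it bounds the total weight for every data vector, and hence under every law.

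We do not treat the results of [1] on $\ell$-value procedures or on fast rates for large signals.

## 6 Proof of Theorems 1, 2 and 3

### 6.1 Lower bound

**Step 1: rescaling.** Let $\varphi$ be any procedure and let $|S_\theta|=s$. If $D\ge s$, the larger of FDP and FNP is $\mathrm{FDP}=1-S/D$. If $D<s$, it is $\mathrm{FNP}=1-S/s$. Hence
$$\mathrm{FDP}\vee\mathrm{FNP}=1-\frac{S}{D\vee s}=1-\frac1s\sum_{i\in S_\theta}\psi_i(X),\qquad\text{where }\ \psi_i=\frac{s\,\varphi_i}{D\vee s}.\tag{1}$$
The functions $\psi_i$ do not depend on $\theta$, take values in $[0,1]$, and satisfy $\sum_{i=1}^n\psi_i\le s$ everywhere. The lower bound in Theorem 3 is therefore the case $K=s$ of the following lemma.

**Step 2: deleting a signal.**

**Lemma 1.** *Let $\psi:\mathbb R^n\to[0,1]^n$ be measurable, with $\sum_i\psi_i(x)\le K$ for all $x$. Then some $\theta\in\Theta(\boldsymbol a,s)$ satisfies*
$$\frac1s\sum_{i\in S_\theta}E_\theta\psi_i\le1-\lambda(t)+\frac{K}{(n-s+1)\overline F_0(t)}.$$

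*Proof.* Let $a>0$ and $x\in J_t\setminus\{0\}$. In both cases of Assumption 1, the monotone likelihood ratio gives $f_a(x)f_0(y)\le f_0(x)f_a(y)$ for all $y>t$. Integrating over $y>t$ shows that
$$f_a(x)/f_0(x)\le1/\overline F_0(t).$$
If $\theta'$ is any vector with $\theta'_i=0$, then $P_{\theta'+ae_i}$ has density $(f_a/f_0)(X_i)$ with respect to $P_{\theta'}$. Splitting according to whether $X_i\in J_t$, we obtain
$$E_{\theta'+ae_i}\psi_i\le1-Q_a(J_t)+\frac{E_{\theta'}\psi_i}{\overline F_0(t)}.\tag{2}$$

Now draw distinct indices $I_1,\dots,I_s$ uniformly from $\{1,\dots,n\}$, and set $\theta=\sum_ja_je_{I_j}\in\Theta(\boldsymbol a,s)$. Write $\mathbb E$ for the average over this draw. Fix $j$ and let $\theta'=\theta-a_je_{I_j}$. Given $(I_k)_{k\ne j}$, the vector $\theta'$ is fixed and $I_j$ is uniform over its $n-s+1$ zero coordinates.

Average (2), with $a=a_j$, over these coordinates. Since $\sum_iE_{\theta'}\psi_i\le K$, we get
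$$\mathbb E\big[E_\theta\psi_{I_j}\big]\le1-Q_{a_j}(J_t)+\frac{K}{(n-s+1)\overline F_0(t)}.$$
Averaging over $j$ gives the claimed inequality in $\mathbb E$-mean, so it holds for at least one $\theta$. ∎

### 6.2 Upper bound

Apply $\varphi^t$ at $\theta\in\Theta(\boldsymbol a,s)$. If $|c|\ge a>0$, symmetry and monotonicity of the tails give $Q_c([-t,t])\le Q_a(J_t)$ in both cases of Assumption 1. Also $f_0$ is even. Therefore
$$E_\theta S\ge s\{1-\lambda(t)\},\qquad E_\theta V\le s\,u(t).\tag{3}$$

Suppose that $1-\lambda(t)\ge\sqrt{u(t)}$, so that in particular $E_\theta S>0$. As $S$ is a sum of independent Bernoulli variables, $E_\theta z^S\le e^{-(1-z)E_\theta S}$ for $z\in[0,1]$. The classical integral formula for negative moments [8] then gives
$$E_\theta\frac1{1+S}=\int_0^1E_\theta z^S\,dz\le\frac1{E_\theta S}.$$
Moreover $\mathrm{FDP}\le V/(1+S)$, and $V$ is independent of $S$. By (3),
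$$\mathfrak R(\theta,\varphi^t)\le\frac{E_\theta V}{E_\theta S}+1-\frac{E_\theta S}{s}\le\frac{u(t)}{1-\lambda(t)}+\lambda(t)\le\lambda(t)+\sqrt{u(t)}.$$

If instead $1-\lambda(t)<\sqrt{u(t)}$, the procedure $\varphi\equiv0$ has risk $1<\lambda(t)+\sqrt{u(t)}$. This proves Theorem 3. ∎

### 6.3 Choice of the threshold

*Proof of Theorem 2.* Use the upper bound at $t=a_n^*$ and the lower bound at $t=a_n^*-\delta_n$, which is positive for large $n$. Since $\lambda$ is $2L$-Lipschitz,
$$-2L\delta_n-v(a_n^*-\delta_n)\le\mathfrak R(\Theta(\boldsymbol a,s))-\lambda(a_n^*)\le\sqrt{u(a_n^*)}.$$
The outer terms do not depend on $\boldsymbol a$. They tend to zero by Assumption 2 and because $(n-s+1)/n\to1$. The procedures attaining the bound are those of Section 6.2. ∎

*Proof of Theorem 1.* The Gaussian model satisfies case A of Assumption 1. Let $\tau$ be large and put $\delta=2(\log\tau)/\tau$. We have
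$$(n/s)\,\phi(\tau\pm\delta)=(2\pi)^{-1/2}e^{-\delta^2/2}\,\tau^{\mp2},$$
and $\phi(x)/(2x)\le\overline\Phi(x)\le\phi(x)/x$ for $x\ge1$. Hence $u(\tau+\delta)=O(\tau^{-3})$ and $v(\tau-\delta)=O(\tau^{-1})$, with universal constants.

If $b>-\tau$, then $\Theta_b=\Theta(\boldsymbol a,s)$ with all $a_j=\tau+b$. Here $\lambda(\tau\pm\delta)=\overline\Phi(b\mp\delta)$ is within $\delta$ of $\overline\Phi(b)$. Theorem 3 gives $\mathfrak R(\Theta_b)=\overline\Phi(b)+O(\delta)$, uniformly in such $b$.

If $b\le-\tau$, then $\Theta_b\supset\Theta_{1-\tau}$, so $1\ge\mathfrak R(\Theta_b)\ge\overline\Phi(1-\tau)-O(\delta)=1-O(\delta)$. In this range also $\overline\Phi(b)=1-O(\delta)$. ∎

## Appendix: remaining proofs

*Proof of Proposition 1.* Apply Lemma 1 to $\psi_i=\varphi_i\mathbf 1\{D\le Ms\}$ with $K=Ms$. The first claim follows because
$$\frac Ss\le\frac1s\sum_{i\in S_\theta}\psi_i+\mathbf 1\{D>Ms\}.$$
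For the second, (1) gives $V+s-S\ge(D\vee s)-S\ge s(\mathrm{FDP}\vee\mathrm{FNP})$, and Theorem 3 applies. ∎

*Proof of Proposition 2.* Let $p_i=2\overline F_0(|X_i|)$. BH rejects when $p_i\le\alpha\hat k/n$, where $\hat k$ is the largest $k\in\{0,\dots,n\}$ such that at least $k$ of the $p_i$ are at most $\alpha k/n$. For independent $p$-values that are uniform under the null, its FDR is at most $\alpha$ [4].

Let $D$ and $S$ be the counts for $\varphi^t$.

- If $D\ge su(t)/\alpha$, the $D$ discoveries of $\varphi^t$ have $p_i\le2\overline F_0(t)\le\alpha D/n$. Then $\hat k\ge D$, and BH makes all of these discoveries too.
- Otherwise, $S\le D<su(t)/\alpha$.

In either case BH makes at least $S-su(t)/\alpha$ true discoveries. By (3), its FNR is at most $\lambda(t)+u(t)/\alpha$.

In the Gaussian model, take $t=\tau+\log(1/\alpha)/\tau$. Then $\lambda(t)\le\overline\Phi(b)+\log(1/\alpha)/\tau$ and $u(t)\le2(n/s)\phi(t)/\tau\le\alpha/\tau$. ∎
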